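\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Local deterministic model of all two-outcome quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall showed that the spin correlations of a singlet state have a local deterministic model which gives up only 14\% of measurement independence. It is shown here that nearly the same price covers every bipartite quantum experiment with two outcomes per observer. For any state, in any dimension, and for all measurements at once, 14.4\% suffices, while 13.8\% is known to be necessary in the worst case. The model obeys a stronger constraint: access to its underlying variable multiplies the chance of guessing the settings by less than 1.1440. This factor is optimal to within 0.0005, since maximally entangled states of large dimension require factors arbitrarily close to $(5+2\sqrt7)/9>1.1435$. For any number of outcomes, the worst-case factor for quantum correlations is shown to equal that for the larger set of macroscopically local correlations. The same holds for the mutual information between the settings and the underlying variable.
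\end{abstract}

\maketitle

{\it Introduction:}
Bell inequalities rest on the assumption that measurement settings are uncorrelated with the variables that determine the outcomes. If this assumption of measurement independence is dropped, quantum correlations admit models that are both local and deterministic. The interesting question is then how much of the assumption has to go. The answer also indicates how much an adversary must know about the settings to fake a Bell test with classical devices.

The first explicit model, due to Brans, abandons the assumption entirely \cite{brans}. Hall introduced a degree of measurement dependence, $0\leq M\leq2$, and modelled all spin measurements on the singlet state with $M\approx0.276$, thereby keeping 86\% of measurement independence \cite{hall}. The precise value for his model was later corrected to $0.2764$ \cite{erratum}, and no model of the singlet can go below $2(\sqrt2-1)/3\approx0.2761$ \cite{relaxed}. Very little can therefore be gained for the singlet itself.

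Later work has introduced information-theoretic measures \cite{barrett}, treated the two observers separately \cite{friedman}, compared causal and retrocausal models \cite{hb}, and given further singlet models and multipartite results \cite{arroyo,alai}. The sharp results concern particular states or particular Bell scenarios. For arbitrary states, Hall has extended the Brans model, at a cost of at most two bits of mutual information for two-outcome measurements \cite{signif}, but that model has $M=2$ even for the singlet. One might thus suspect that the figure of 14\% depends on the symmetry and low dimension of the singlet.

Here it will be shown that it hardly depends on them at all. Every bipartite quantum correlation with two outcomes per observer has a local deterministic model with $M<0.288$. The state, the dimension, the marginals and the number of settings are arbitrary. The model in fact bounds a more demanding quantity, $H$, which measures how much the underlying variable helps in guessing the settings. The worst-case value of $H$ will be located between $1.1435$ and $1.1440$. This exceeds the value $1.1382$ of Hall's model, so the singlet is close to, but is not, the most expensive case. For any number of outcomes, the worst case will be identified exactly with that of the macroscopically local correlations.

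The methods come from the theory of approximation algorithms. Hall's outcome functions are the hyperplane rounding of Goemans and Williamson \cite{gw}, which Cleve et al.\ applied to Tsirelson's vectors to bound the quantum advantage in XOR games \cite{chtw}. Such games ignore marginals. To include them, the threshold rounding of Lewin, Livnat and Zwick \cite{llz} will be used, in the form proved by Brakensiek et al.\ \cite{bhpz}.

The converse uses the measurement bases of the Khot-Vishnoi game \cite{kv,krt,brsw}, together with a long-code test of the kind developed in Refs.~\cite{kkmo,austrin,ragh}. These ingredients have been combined before to obtain integrality gaps for semidefinite programs \cite{kv,rs}, and quantum versions of such tests have been used to obtain conditional hardness results \cite{ms}. The point here is that the combination can be realised by measurements on a maximally entangled state. This gives unconditional lower bounds on measurement dependence.

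{\it Quantifying measurement independence:}
Let $p_{XY}(a,b)$ be the probability of outcomes $a$ and $b$ for settings $X$ and $Y$. A local deterministic model of $p$ consists of outcome functions $A$ and $B$, and probability densities $\rho_{XY}$ for an underlying variable $\lambda$, such that
\begin{equation}\label{model}
p_{XY}(a,b)=\int d\lambda\,\rho_{XY}(\lambda)\,\delta_{a,A(X,\lambda)}\,\delta_{b,B(Y,\lambda)} .
\end{equation}
Neither outcome function depends on the distant setting, so the model is no-signalling in the sense of Ref.~\cite{hall}. Correlations having a model with $\rho_{XY}$ independent of the settings will be called Bell local, and denoted by $\ell$. Hall's degree of measurement dependence and fraction of measurement independence are
\begin{equation}\label{mdef}
M:=\sup_{X,Y,X',Y'}\int d\lambda\,|\rho_{XY}-\rho_{X'Y'}|,\quad F:=1-\frac M2 .
\end{equation}

Now let $H$ be the infimum of the numbers $h$ for which some probability density $\rho$ satisfies $\rho_{XY}\leq h\rho$ for all settings. For finitely many settings,
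\begin{equation}\label{hdef}
H=\int d\lambda\,\max_{X,Y}\rho_{XY}(\lambda).
\end{equation}
Since $|r-s|=2\max\{r,s\}-r-s$, the quantity $1+M/2$ is the supremum of the same integral with the maximum restricted to two joint settings. In particular, for any set of settings,
\begin{equation}\label{mh}
M\leq2(H-1),\qquad F\geq2-H .
\end{equation}
Thus $H$ is the many-setting version of Hall's measure, and it likewise does not depend on how the settings are distributed. It also has an operational meaning: $H$ is the largest factor by which knowledge of $\lambda$ can multiply the probability of guessing the settings. Its logarithm is known as the maximal leakage \cite{iwk}. Related bounds on the predictability of settings appear in Refs.~\cite{koh,putz}.

A third measure is the capacity $C$, i.e., the mutual information between $\lambda$ and the settings, maximised over setting distributions \cite{barrett,relaxed}. If $D$ denotes the relative entropy in bits, then $C\leq\sup_{X,Y}D(\rho_{XY}\|\rho)$ for every $\rho$, and hence $C\leq\log_2H$. For finitely many settings, the first inequality is an equality for the best choice of $\rho$ \cite{ct}.

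The least values of $H$ and $C$ for a given $p$ have a simple description. Suppose that $\rho$, $A$ and $B$ generate a Bell local correlation $\ell$, which is positive wherever $p$ is positive. Keep the outcome functions, and set
\begin{equation}\label{reweight}
\rho_{XY}(\lambda):=\rho(\lambda)\,\frac{p_{XY}(A(X,\lambda),B(Y,\lambda))}{\ell_{XY}(A(X,\lambda),B(Y,\lambda))},
\end{equation}
with $0/0:=0$. Integrating over those $\lambda$ which give outcomes $(a,b)$ returns $p_{XY}(a,b)$, so this is a model of $p$. It satisfies $\rho_{XY}/\rho\leq\max p/\ell$ and $D(\rho_{XY}\|\rho)=D(p_{XY}\|\ell_{XY})$.

Conversely, any model of $p$ and any density $\rho$ define a Bell local $\ell$ via the same outcome functions. Passing from $\lambda$ to the outcomes increases neither the largest ratio nor the relative entropy. Hence, for finitely many settings, the least values over all models are
\begin{align}
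H(p)&=\min_\ell\max_{X,Y,a,b}\frac{p_{XY}(a,b)}{\ell_{XY}(a,b)},\label{hp}\\
C(p)&=\min_\ell\max_{X,Y}D(p_{XY}\|\ell_{XY}).\label{cp}
\end{align}

Hall's model is the case of Eq.~(\ref{reweight}) in which $p$ is the singlet correlation and $\ell$ is Bell's hemisphere model. It has
\[
H=\max_{0\leq\phi<\pi}\frac{1+\cos\phi}{2(1-\phi/\pi)}\approx1.1382,
\]
which is the reciprocal of the Goemans-Williamson constant. Note that $2(H-1)\approx0.2764$ agrees with the corrected value of $M$.

{\it Two-outcome model:}
It will now be shown that, for any bipartite quantum state, all two-outcome measurements are reproduced by a single local deterministic model with
\begin{equation}\label{upper}
H\leq1/0.87414<1.1440 .
\end{equation}
It follows from Eq.~(\ref{mh}) and $C\leq\log_2H$ that
\begin{equation}\label{main}
M<0.2880,\quad F>85.6\%,\quad C<0.195~{\rm bits}.
\end{equation}

The state may be taken to be a unit vector $\psi$, by purification. A measurement $X$ with outcomes $\pm1$, projective or not, has effects $(1\pm\hat A_X)/2$, where $\hat A_X$ is Hermitian with norm at most one. Define $\hat B_Y$ similarly for the second observer. Regard the Hilbert space as a real inner product space, adjoin four further orthonormal vectors $e_1,\dots,e_4$, and put
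\begin{align*}
x&:=\hat A_X\psi+(1-\|\hat A_X\psi\|^2)^{1/2}e_1,\\
y&:=\hat B_Y\psi+(1-\|\hat B_Y\psi\|^2)^{1/2}e_2 .
\end{align*}
These are unit vectors, each depending on one setting only. Since $\hat A_X$ and $\hat B_Y$ commute, the Born rule reads
\begin{equation}\label{born}
p_{XY}(a,b)=\tfrac14\left(1+a\,\psi\cdot x+b\,\psi\cdot y+ab\,x\cdot y\right).
\end{equation}
Let $x^\perp$ and $y^\perp$ be the normalised components of $x$ and $y$ orthogonal to $\psi$. If such a component vanishes, use $e_3$ or $e_4$, respectively, in its place.

The underlying variable includes a standard Gaussian vector $g$ and an independently chosen odd function $\theta:[-1,1]\to\mathbb R$, and the outcomes are
\begin{equation}\label{outcomes}
\begin{split}
A(X,\lambda)&:={\rm sign}\,[\,g\cdot x^\perp+\theta(\psi\cdot x)],\\
B(Y,\lambda)&:={\rm sign}\,[\,g\cdot y^\perp+\theta(\psi\cdot y)].
\end{split}
\end{equation}
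With a small fixed probability, $\lambda$ instead consists of two independent fair signs, which serve as the two outcomes. In infinite dimensions $g$ is a sequence of independent normal components. Each inner product then converges almost surely, and the outcome is set to $+1$ otherwise.

The following result is due to Brakensiek, Huang, Potechin and Zwick (Theorem~1.4 and Sec.~5 of Ref.~\cite{bhpz}, where it is proved by interval arithmetic). There are a fixed distribution for $\theta$, and a fixed probability of using fair signs, with the following property. Whenever $\psi,x,y$ are unit vectors for which the four expressions in Eq.~(\ref{born}) are nonnegative, each outcome pair $(a,b)$ occurs with probability at least $0.87414$ times the corresponding expression. Their analysis is phrased for one pair $(a,b)$. The other three follow by reversing $x$ or $y$, because $\theta$ is odd.

The nonnegativity condition, which is an added constraint in Ref.~\cite{bhpz}, holds automatically here because the four expressions are probabilities. Thus Eq.~(\ref{outcomes}) generates a Bell local correlation with $\ell_{XY}(a,b)\geq0.87414\,p_{XY}(a,b)$ for all settings and outcomes. The densities in Eq.~(\ref{reweight}) then reproduce $p$ exactly and satisfy $\rho_{XY}\leq\rho/0.87414$. This proves Eq.~(\ref{upper}).

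For spin measurements on the singlet the thresholds in Eq.~(\ref{outcomes}) vanish, and Hall's outcome functions are recovered. Since the singlet already requires $M\geq2(\sqrt2-1)/3$, the fraction of measurement independence that can be guaranteed for all two-outcome experiments lies between $85.6\%$ and $86.2\%$.

{\it Maximally entangled states:}
To obtain lower bounds, consider finitely many settings, each with at most $k$ outcomes. A correlation $p$ is macroscopically local \cite{npa,nw} if there are real vectors $v_{Xa}$ and $v'_{Yb}$ such that
\begin{equation}\label{ml}
p_{XY}(a,b)=v_{Xa}\cdot v'_{Yb}\geq0,
\end{equation}
where the vectors belonging to any one setting are mutually orthogonal and sum to a common unit vector. The marginals are then $p_X(a)=|v_{Xa}|^2$ and $p_Y(b)=|v'_{Yb}|^2$. Every quantum correlation is of this form, as is seen by dilating the measurements to projective ones and applying the projections to the state. The converse is false.

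Nevertheless, it will be shown for every $k$ that
\begin{equation}\label{equal}
\sup_{p~{\rm quantum}}H(p)=\sup_{p~{\rm macr.~local}}H(p)=\lim_{N\to\infty}H(q_N),
\end{equation}
and likewise with $C$ in place of $H$. The suprema allow any finite number of settings. The correlations $q_N$ arise from projective measurements on the maximally entangled state $N^{-1/2}\sum_j|j\rangle|j\rangle$, where $N=2^n$, and are defined as follows.

Label the computational basis by $\Gamma=\mathbb Z_2^n$, and write $\chi_i(j)=(-1)^{i\cdot j}$. For each $z\in\{-1,1\}^\Gamma$, the vectors
\[
|z,i\rangle:=N^{-1/2}\sum_{j\in\Gamma}z_j\,\chi_i(j)\,|j\rangle,\qquad i\in\Gamma,
\]
form an orthonormal basis. For each string $\bm a=(a_i)_{i\in\Gamma}$ over an alphabet of $k$ letters, define
\[
\Pi_a(z,\bm a):=\sum_{i:\,a_i=a}|z,i\rangle\langle z,i| .
\]
Let $S(z,\bm a)$ be the unordered set of the nonzero projections $\Pi_a(z,\bm a)$. Each observer in $q_N$ has these sets as settings, and an outcome is one of the projections in the set. Different pairs $(z,\bm a)$ can describe the same setting. In particular, since $|z\chi_j,i\rangle=|z,i+j\rangle$,
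\begin{equation}\label{shift}
\Pi_a(z\chi_j,\bm a^j)=\Pi_a(z,\bm a),\qquad(\bm a^j)_i:=a_{i+j}.
\end{equation}

Now fix a macroscopically local $p$ and a number $0<t<1$. A noisy copy of a random string is made by independently keeping each entry with probability $t$, and otherwise redrawing it from its marginal distribution. For each pair $(X,Y)$ of settings of $p$, choose settings of $q_N$ at random as follows:
\begin{enumerate}
\item Draw $u\in\{-1,1\}^\Gamma$ uniformly, and make two independent noisy copies $z$ and $z'$.
\item Draw $(a_i,b_i)$ from $p_{XY}$, independently for each $i\in\Gamma$, and make independent noisy copies $\bm a^*$ and $\bm b^*$ of the two strings.
\item Use the settings $S(z,\bm a^*)$ and $S(z',\bm b^*)$, and record the outcomes $\Pi_a(z,\bm a^*)$ and $\Pi_b(z',\bm b^*)$ as $(a,b)$.
\end{enumerate}
For any correlation $q$ on the settings of $q_N$, let $\bar q_{XY}(a,b)$ be the resulting probability of recording $(a,b)$. The proof rests on two facts. The first is that
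\begin{equation}\label{complete}
\bar q_N\geq t^6p .
\end{equation}
The second is that, for each Bell local $\ell$ on the settings of $q_N$, there is a Bell local $\ell'$ on the settings of $p$ with
\begin{equation}\label{sound}
\bar\ell=\ell'+o(1).
\end{equation}
Here and below, $o(1)$ tends to zero as $N\to\infty$, for fixed $p$ and $t$, uniformly in $\ell$.

To check Eq.~(\ref{complete}), let the observers measure the full bases belonging to $z$ and $z'$, and then read off the corresponding entries of $\bm a^*$ and $\bm b^*$. The bases are real, so indices $i$ and $j$ occur with probability $\langle z,i|z',j\rangle^2/N$. The overlap $\langle z,i|z',i\rangle=N^{-1}\sum_jz_jz'_j$ does not depend on $i$, and has mean $t^2$. The indices therefore coincide with probability at least $t^4$. The strings are independent of the indices, and with probability $t^2$ neither of the two entries read has been redrawn. In that event they are distributed as $p_{XY}$, as required.

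To prove Eq.~(\ref{sound}), it suffices by convexity to consider a deterministic $\ell$. Let $f_a(z,\bm a)=1$ if the first observer's outcome for the setting $S(z,\bm a)$ is $\Pi_a(z,\bm a)$, and let $f_a(z,\bm a)=0$ otherwise. Thus $\sum_af_a=1$. For each $X$ and $u$, define
\[
R_a(\bm a):=\E\,[f_a(z,\bm a^*)\,|\,u,\bm a].
\]
Primes will denote the corresponding objects for the second observer. The two observers' noisy copies are independent, given $u$, $\bm a$ and $\bm b$, and so
\begin{equation}\label{bilinear}
\bar\ell_{XY}(a,b)=\E\,[R_a(\bm a)R'_b(\bm b)] .
\end{equation}

Choose a basis $\varphi_0=1,\varphi_1,\dots$ of functions on the support of $p_X$, orthonormal with respect to $p_X$. Any function of $\bm a$ has an expansion $\sum_\sigma c_\sigma\prod_i\varphi_{\sigma_i}(a_i)$. The degree $|\sigma|$ of a term is the number of nonzero $\sigma_i$, and the influence of entry $i$ on the function is $I_i:=\sum_{\sigma_i\neq0}c_\sigma^2$. The operator $T$ that averages over noisy copies multiplies $c_\sigma$ by $t^{|\sigma|}$ \cite{odonnell}.

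The first step is to show that $R_a$ typically has no influential entry. Put $\eta_i(z):=I_i(Tf_a(z,\cdot))$. Then $0\leq\eta_i\leq1$, and
\[
\sum_i\eta_i(z)\leq\sup_{d\geq0}d\,t^{2d}\leq K:=\frac1{1-t^2} .
\]
Equation~(\ref{shift}) gives $\eta_i(z\chi_j)=\eta_{i+j}(z)$. Since $z$ is uniformly distributed, all the $\eta_i$ have the same mean, which is therefore at most $K/N$.

Influence is a convex functional, so $I_i(R_a)\leq\E[\eta_i(z)|u]$. The Bonami-Beckner inequality states that the $L^2$ norm of $\E[\eta(z)|u]$ is at most the $L^{1+t^2}$ norm of $\eta$, for any function $\eta$ on $\{-1,1\}^\Gamma$ \cite{odonnell}. Using $\eta_i^{1+t^2}\leq\eta_i$ and summing over $i$ yields
\begin{equation}\label{influence}
\E\,\max_iI_i(R_a)^2\leq N\,(K/N)^{2/(1+t^2)}=o(1).
\end{equation}

The second step is to replace the strings by shared Gaussian variables. Let $g_i$, for $i\in\Gamma$, be independent standard Gaussian vectors in the span of the vectors in Eq.~(\ref{ml}). For $m\geq1$ define
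\[
\xi_{im}:=g_i\cdot\sum_a\varphi_m(a)\,v_{Xa},
\]
and let $\tilde R_a$ be obtained from the expansion of $R_a$ by substituting $\xi_{im}$ for $\varphi_m(a_i)$. For fixed $X$ the $\xi_{im}$ are independent standard normal variables. Further, Eq.~(\ref{ml}) gives
\[
\E\,[\xi_{im}\xi'_{im'}]=\sum_{a,b}p_{XY}(a,b)\,\varphi_m(a)\,\varphi'_{m'}(b).
\]
All first and second moments are thus preserved by the substitution. Expanding term by term, and using the independence of different entries, it follows for each $u$ that the substitution preserves means, $L^2$ norms, and the average of the product in Eq.~(\ref{bilinear}). Also, $\sum_a\tilde R_a=1$.

The $\tilde R_a$ may be negative, but only slightly. Let $\zeta$ denote the squared distance from a real number to the interval $[0,1]$. The invariance principle of Mossel, O'Donnell and Oleszkiewicz (Theorem~3.19 of Ref.~\cite{moo}) gives
\[
|\E\,\zeta(Q)-\E\,\zeta(\tilde Q)|\leq\delta_d(\tau)
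\]
for every expansion $Q$ of degree at most $d$, with variance at most one and all influences at most $\tau$. Here $\delta_d$ depends only on $d$ and $p_X$, and $\delta_d(\tau)\to0$ as $\tau\to0$.

For fixed $u$, take $Q$ to be the part of $R_a$ of degree at most $d$. Since $R_a$ is the image under $T$ of a function with values in $[0,1]$, one has $\|R_a-Q\|_2=\|\tilde R_a-\tilde Q\|_2\leq t^d$ and $\E\,\zeta(Q)\leq t^{2d}$. Hence, if all influences on $R_a$ are at most $\tau$, the negative part of $\tilde R_a$ obeys
\[
\|(\tilde R_a)_-\|_2\leq t^d+[\,t^{2d}+\delta_d(\tau)]^{1/2}.
\]
The left hand side never exceeds one. Choosing $d$ large and then $\tau$ small, Eq.~(\ref{influence}) shows that its average over $u$ is $o(1)$.

The last step is to define the probabilities
\[
r_a:=(\tilde R_a)_+\Big/\sum_c(\tilde R_c)_+ .
\]
The denominator equals $1+\sum_c(\tilde R_c)_-$, which implies $|r_a-\tilde R_a|\leq\sum_c(\tilde R_c)_-$. Therefore
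\begin{equation}\label{close}
\E\,\|r_a-\tilde R_a\|_2=o(1),
\end{equation}
where the norm is taken at fixed $u$. The same holds for $r'_b$. Since $\|\tilde R_a\|_2$ and $\|r'_b\|_2$ are at most one, Eq.~(\ref{bilinear}) and the Schwarz inequality give
\begin{equation}\label{gauss}
\bar\ell_{XY}(a,b)=\E\,[r_ar'_b]+o(1).
\end{equation}
Now $r_a$ depends only on $X$ and on the shared variables $u$ and $g_i$, whose distribution is independent of the settings. Similarly, $r'_b$ depends only on $Y$ and these variables. The first term on the right is therefore Bell local, which proves Eq.~(\ref{sound}).

Equation~(\ref{equal}) follows easily. Suppose that $H(q_N)\leq h$ for infinitely many $N$. By Eq.~(\ref{hp}) there are Bell local $\ell_N$ with $q_N\leq h\ell_N$, and averaging gives $t^6p\leq h\bar\ell_N$. The Bell local correlations on the settings of $p$ form a compact set. By Eq.~(\ref{sound}), a subsequence of the $\bar\ell_N$ thus has a Bell local limit, and so $H(p)\leq h/t^6$. Letting $t\to1$ gives $H(p)\leq\liminf_NH(q_N)$ for every macroscopically local $p$. As each $q_N$ is quantum, and hence macroscopically local, Eq.~(\ref{equal}) results.

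Similarly, if $C(q_N)\leq c$ for infinitely many $N$, then Eq.~(\ref{cp}) and the joint convexity of $D$ give $D(\bar q_N\|\bar\ell_N)\leq c$ for each $(X,Y)$. Pass to convergent subsequences as $N\to\infty$, and then as $t\to1$. The first argument tends to $p$, by Eq.~(\ref{complete}) and normalisation, and the second tends to a Bell local correlation. Lower semicontinuity of $D$ then yields $C(p)\leq c$, as required.

{\it Bell inequality violation:}
For $k=2$ the same construction gives the explicit bound
\begin{equation}\label{lower}
\lim_{N\to\infty}H(q_N)\geq\frac{5+2\sqrt7}{9}>1.1435 .
\end{equation}
To see this, apply it to the correlation with one setting per observer and
\[
p(+,+)=\tfrac12,\quad p(+,-)=\tfrac16,\quad p(-,-)=\tfrac13,
\]
so that $p(-,+)=0$. This is essentially the simplest of Austrin's hard configurations for the MAX 2-AND problem \cite{austrin}, with the bias chosen to permit a closed form. The vectors in Eq.~(\ref{ml}) may be taken to be the indicator functions of the outcomes, in $L^2(p)$.

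Here $a$ has mean $1/3$ and variance $8/9$, while $b$ has mean zero and $ab$ has mean $2/3$. With $\varphi_1=(3a-1)/\sqrt8$ and $\varphi'_1=b$, there is one normal variable per entry for each observer, and $\E[\xi_i\xi'_i]=1/\sqrt2$.

Although this $p$ is itself Bell local, deterministic outcomes for $q_N$ are subject to a further symmetry. The settings $S(z',\bm b)$ and $S(z',-\bm b)$ coincide, with the labels of the projections interchanged. Hence $f'_+(z',-\bm b)=1-f'_+(z',\bm b)$. Since $\bm b^*$ is uniformly distributed, $R'_+$ has mean $1/2$ for every $u$. Writing $\mu$ and $\nu$ for the means of $r_+$ and $r'_+$ at fixed $u$, Eq.~(\ref{close}) implies that $\E|\nu-1/2|=o(1)$.

Borell's theorem \cite{borell,mn} applies to functions $r(\xi)$ and $r'(\xi')$ of standard Gaussian vectors whose corresponding components have a common nonnegative correlation. If the functions take values in $[0,1]$ and have means $\mu$ and $\nu$, it states that
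\[
\E\,[rr']\leq{\rm Prob}\,[\,\xi_1\leq\Phi^{-1}(\mu),~\xi'_1\leq\Phi^{-1}(\nu)],
\]
where $\Phi$ is the normal distribution function. The right hand side changes by at most $|\nu-1/2|$ when $\nu$ is replaced by $1/2$. For correlation $1/\sqrt2$ one has $\xi'_1=(\xi_1+\omega)/\sqrt2$, with $\omega$ an independent standard normal variable. At $\nu=1/2$ the bound is therefore
\[
\int_{-\infty}^{\Phi^{-1}(\mu)}[1-\Phi(x)]\,d\Phi(x)=\mu-\frac{\mu^2}2 .
\]
Replacing $\mu$ by $1-\mu$ gives the bound $(1-\mu^2)/2$ for the average of $r_-r'_-$.

For any $0\leq s\leq1$, these two bounds combine as
\[
s\Big(\mu-\frac{\mu^2}2\Big)+(1-s)\frac{1-\mu^2}2=\frac{1-s+s^2-(\mu-s)^2}2 .
\]
Take $s=\sqrt7-2$ and average over $u$. Equation~(\ref{gauss}) then gives the Bell inequality
\begin{equation}\label{bell}
s\,\bar\ell(+,+)+(1-s)\,\bar\ell(-,-)\leq\frac{14-5\sqrt7}2+o(1)
\end{equation}
for all Bell local $\ell$. By Eq.~(\ref{complete}), the value of the left hand side for $q_N$ is at least
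\[
t^6\left[\frac s2+\frac{1-s}3\right]=\frac{\sqrt7}6\,t^6 .
\]
If $q_N\leq h\ell$, then $h$ is at least the ratio of these two values. As $N\to\infty$ and then $t\to1$, this ratio tends to $1/(6\sqrt7-15)=(5+2\sqrt7)/9$, which proves Eq.~(\ref{lower}). The bounds are collected in Table~I.

\begin{table}
\caption{Hall's singlet model, compared with the worst case over all two-outcome quantum correlations. The necessary value of $M$ is from Ref.~\cite{relaxed}.}
\begin{ruledtabular}
\begin{tabular}{l|ccc}
 & $M$ & $F$ & $H$\\
\hline
Singlet model \cite{hall,erratum} & 0.2764 & 86.2\% & 1.1382\\
Sufficient in all cases & 0.2880 & 85.6\% & 1.1440\\
Necessary in the worst case & 0.2761 & 86.2\% & 1.1435
\end{tabular}
\end{ruledtabular}
\end{table}

Note that the left hand side of Eq.~(\ref{bell}) is the winning probability of a game with one-bit answers. Conversely, Eq.~(\ref{upper}) bounds the quantum advantage in every such game. The supremum of the ratio of quantum to classical winning probabilities, over all two-player games with one-bit answers, therefore lies between $1.1435$ and $1.1440$. In particular, the bound of $1.1382$ for XOR games \cite{chtw} does not extend to general binary games.

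{\it Conclusions:}
The economy of Hall's singlet model is a general feature of bipartite quantum correlations with two outcomes. No choice of state, dimension or measurements can force a local deterministic model to give up more than 14.4\% of measurement independence, or to carry more than 0.195 bits of information about the settings. For the guessing factor $H$, the model given here is within 0.05\% of the best possible universal bound. For any number of outcomes, the worst-case values of $H$ and $C$ are already fixed by macroscopic locality, and the further constraints of quantum mechanics do not lower them.

Several questions remain. The present model does not reduce $M$ for the singlet itself, and Eq.~(\ref{lower}) gives no new lower bound on $M$, which compares only two joint settings at a time. The worst-case value of $M$ is thus confined to the interval $[0.2761,0.2880]$, but is not determined. The dimensions needed to approach Eq.~(\ref{lower}) have not been estimated, and it would be useful to know the smallest system that requires $H>1.1382$. Finally, the densities in Eq.~(\ref{reweight}) depend jointly on both settings, as in Hall's model. It would be of interest to find the corresponding universal cost when the two settings must be independent given $\lambda$ \cite{hb}.

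\end{document}
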